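\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\textbf{Symmetry Breaking and Non-Uniqueness of Mountain-Pass Solutions for Ergodic Mean-Field Game Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the mountain-pass solutions of the potential-free ergodic mean-field game system, with coupling $-m^\alpha$ and a $\gamma$-homogeneous Hamiltonian, are in general neither unique nor symmetric. For every $n\ge3$, every $1<\gamma<2$ and every $\alpha$ in an explicit interval that meets the mass-supercritical range, we construct smooth, axially symmetric Hamiltonians for which no optimizer of the associated Gagliardo--Nirenberg type inequality is axially symmetric. In the mass-supercritical case, the system then has a continuum of mountain-pass solutions that are not translates of each other. The Hamiltonian can also be chosen so that there are arbitrarily many solutions with the same mass and different ergodic constants. For $n\ge4$ and $\gamma$ close to $1$, we prove that symmetry breaks even for Hamiltonians $|T\xi|^\gamma/\gamma$ with a constant matrix $T$. Thus the theorems of Gidas--Ni--Nirenberg and Kwong do not extend to the class of Hamiltonians for which existence is known.
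\end{abstract}

\section{Introduction}

This paper is about the uniqueness and the symmetry of solutions to the potential-free ergodic Mean-Field Game (MFG) system
\begin{equation}\label{MFG}
\begin{cases}
-\Delta u+H(\nabla u)+\lambda=-m^\alpha&\text{in }\R^n,\\
\Delta m+\nabla\cdot(m\nabla H(\nabla u))=0&\text{in }\R^n,\\
\int_{\R^n}m=M>0.
\end{cases}
\end{equation}
The unknowns are the value function $u$, the density $m$ and the ergodic constant $\lambda$. A solution is called classical if $u\in C^2(\R^n)$, $m>0$ and $m\in W^{1,s}(\R^n)$ for all $s\in(1,\infty)$.

Systems of this type go back to Lasry and Lions \cite{LL07} and to Huang, Malham\'e and Caines \cite{HMC}. Each player steers a diffusion $dZ_t=b_t\,dt+\sqrt2\,dB_t$ and minimizes the long-run average of $L(-b_t)-m(Z_t)^\alpha$, where $L$ is the Legendre transform of $H$. The coupling rewards aggregation, so the Lasry--Lions uniqueness argument does not apply. As in \cite{KTZ}, the Hamiltonian is subject to two conditions:
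\begin{itemize}
\item[(H1).] $H\in C^2(\R^n\setminus\{0\})$ is strictly convex and positively homogeneous of degree $\gamma>1$.
\item[(H2).] $H>0$ on the unit sphere.
\end{itemize}
We write $p=\gamma/(\gamma-1)$ throughout. The mass-critical exponent is $\alpha_*=p/n$. The Sobolev-critical exponent is $\alpha^*=p/(n-p)$ if $p<n$, and $\alpha^*=\infty$ otherwise.

Let $\mathcal A$ be the set of pairs $(m,w)\in L^1(\R^n)\times L^1(\R^n;\R^n)$ such that $m\ge0$, $m\not\equiv0$,
\[
\Delta m=\nabla\cdot w\quad\text{and}\quad \mathcal I(m,w):=p\int mL\Big(-\frac wm\Big)<\infty .
\]
For $0<\alpha<\alpha^*$, system \eqref{MFG} is tied to the Gagliardo--Nirenberg type problem
\begin{equation}\label{GN}
\Gamma_\alpha:=\inf_{\mathcal A}Q,\qquad
Q(m,w):=\frac{\mathcal I(m,w)^{n\alpha/p}\,\big(\int m\big)^{1+\alpha-n\alpha/p}}{\int m^{1+\alpha}}.
\end{equation}
The quotient is invariant under $(m,w)\mapsto(s\,m(t\,\cdot),st\,w(t\,\cdot))$ for $s,t>0$.

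The two critical exponents were identified by Cirant \cite{C16}. Ground states were constructed by Cesaroni and Cirant \cite{CC} for $\alpha<\alpha_*$ and by Cirant, Kong, Wei and Zeng \cite{CKWZ} for $\alpha=\alpha_*$. Local minimizers in bounded domains were found in \cite{CCV}. Recently, Kong, Tong and Zeng \cite[Theorems 1.1 and 1.2]{KTZ} proved that \eqref{GN} has an optimizer for every $H$ satisfying (H1)--(H2). They also proved that, for $\alpha_*<\alpha<\alpha^*$ and every $M$, a rescaled optimizer gives a classical solution of \eqref{MFG} at the mountain-pass level. (Remark \ref{rem:class} discusses their admissible set.) In \cite[Section 5]{KTZ} they list the symmetry and the uniqueness of solutions as open questions. The same questions are raised for Hartree couplings in \cite{KTZZ}. For a general $H$, the symmetry question is whether solutions inherit the rotational invariances of $H$. Uniqueness up to translations would imply that they do.

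The classical cases suggest positive answers. If $H(\xi)=|\xi|^2/2$, the Hopf--Cole transformation leads to the nonlinear Schr\"odinger equation. Its positive decaying solution is radial by Gidas, Ni and Nirenberg \cite{GNN} and unique by Kwong \cite{Kw}. If $H(\xi)=|\xi|^\gamma/\gamma$, radial solutions obey a single $p$-Laplace equation \cite{C15}. The multiplicity results of \cite{LLWW} use this reduction, and they need a coupling with two different powers. Finally, if $H$ is even and \eqref{GN} is restricted to the pairs $(m,\nabla m)$, then convex symmetrization \cite{AFTL} shows that the infimum is unchanged when $m$ is required to have all the symmetries of $H$.

We prove that both answers are nevertheless negative under (H1)--(H2). The cause is the divergence-free current $w-\nabla m$, which vanishes in all the cases just listed.

\subsection{Main results}

We write $n=k+l$ and $z=(x,y)\in\R^k\times\R^l$, with $k\ge2$ and $l\ge1$. Vectors are split in the same way, as in $b=(b_x,b_y)$. A function on $\R^n$ is \emph{axially symmetric} if it is invariant under the action of $SO(k)$ on the first factor. Let $\Gamma_\alpha^{\rm sym}$ be the infimum of $Q$ over the pairs in $\mathcal A$ with axially symmetric $m$.

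\begin{theorem}\label{thm1}
Let $p>k$ and
\begin{equation}\label{range}
\frac{4p}{4l+p-2}<\alpha<\frac pl .
\end{equation}
For every integer $N\ge1$ there is an axially symmetric Hamiltonian $H$ satisfying \textup{(H1)--(H2)}, smooth and with positive definite Hessian outside the origin, with the following properties.
\begin{itemize}
\item[(i).] $\Gamma_\alpha^{\rm sym}\ge2^{N\alpha}\,\Gamma_\alpha$. In particular, no optimizer of \eqref{GN} is axially symmetric.
\item[(ii).] If $k=2$ and $\alpha\ne\alpha_*$, then for every $M>0$ system \eqref{MFG} has at least $N+1$ classical solutions with pairwise different ergodic constants $\lambda$.
\end{itemize}
\end{theorem}

The interval \eqref{range} is nonempty, lies below $\alpha^*$ and always meets $(\alpha_*,\alpha^*)$. The choice $k=2$ covers \emph{every $n\ge3$ and every $1<\gamma<2$}. For this choice the interval also contains $\alpha_*$ when $p>10$. If $p>n-1$, the choice $l=1$ gives (i) for all $4\le\alpha<p$.

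The Hamiltonians in Theorem \ref{thm1} are not even: moving down is more expensive than moving up. Our second result shows that symmetry also breaks without this feature.

\begin{theorem}\label{thm2}
Let $k,l\ge2$, and let $A$ be a symmetric positive definite $l\times l$ matrix that is not a multiple of the identity. For every $\delta>0$ there is $p_0$ with the following property. If
\[
p\ge p_0,\qquad \delta\le\frac\alpha p\le\frac1l-\delta,\qquad 0<\eps\le p^{-p},
\]
and
\begin{equation}\label{ellipsoid}
H(\xi)=\frac1\gamma\big(\eps^2|\xi_x|^2+|A\xi_y|^2\big)^{\gamma/2},
\end{equation}
then no optimizer of \eqref{GN} is axially symmetric. If moreover $k=2$ and $\alpha\neq\alpha_*$, then for every $M>0$ system \eqref{MFG} has two classical solutions with different ergodic constants.
\end{theorem}

A linear change of variables turns \eqref{MFG} with \eqref{ellipsoid} into the system with the standard Hamiltonian $|\xi|^\gamma/\gamma$ and a constant, non-isotropic diffusion matrix.

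\begin{corollary}\label{cor}
In the setting of either theorem, let $\alpha>\alpha_*$ and $M>0$. Then \eqref{MFG} has a continuum of mountain-pass solutions, no two of which are translates of each other.
\end{corollary}

\begin{remark}\label{rem:class}
\textup{The admissible set in \cite{KTZ} also requires Sobolev regularity of $m$, and $\int Vm<\infty$ for a coercive weight $V$ of at most polynomial growth. Our test pairs in Section \ref{sec3} have Lipschitz, exponentially decaying densities. Our competitors in Section \ref{sec4} are compactly supported $W^{1,p}$ perturbations of a given optimizer. Hence the proofs that no optimizer is axially symmetric apply to that set without change.}
\end{remark}

In both theorems, control in the $x$-directions is very expensive, so the population spreads over a layer of width $1/\eps$. Circulating currents can create peaks of the density inside this layer, and isolated peaks turn out to be more efficient than ridges. Away from the axis, a symmetric density can only form ridges. For Theorem \ref{thm1} we bound ridges with a square-root barrier, and we build peaks from a cascade of currents. For Theorem \ref{thm2} we let $p\to\infty$. Near a peak, optimality then forces the drift to follow the gradient of an adjoint Green's function. The second term of the expansion of this gradient at the pole is incompatible with a ridge.

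Several tools come from elsewhere. The pointwise estimate \eqref{hedberg} is used as in Hedberg \cite{Hed}, and the barrier is the one behind Beurling's projection estimate \cite{Ahl}. Comparing symmetric and unrestricted levels, and producing many solutions from cyclic groups, are ideas from \cite{Cof,SSW}. Section \ref{sec5} uses the $L^{1+\alpha}$-constrained problem of \cite{KTZ} and the linearization of the coupling from \cite{CC,KTZ}.

Section \ref{sec2} collects preliminary estimates. Symmetry breaking is proved in Section \ref{sec3} for Theorem \ref{thm1} and in Section \ref{sec4} for Theorem \ref{thm2}. The multiplicity statements and Corollary \ref{cor} are proved in Section \ref{sec5}.

\section{Some preliminary estimates}\label{sec2}

\subsection{Hamilton-Jacobi equations}

The following known results are used only in Section \ref{sec5}.

\begin{lemma}\label{lem:HJ}
Assume \textup{(H1)--(H2)}.
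\begin{itemize}
\item[(i).] If $u\in C^2(\R^n)$ and $|-\Delta u+H(\nabla u)|\le C_0$, then $|\nabla u|\le C(C_0,H)$.
\item[(ii).] Let $p\le n$ and $q>n/p$. If $u\in W^{2,q}(B_2)$ and $\|-\Delta u+H(\nabla u)\|_{L^q(B_2)}\le C_0$, then
\[
\||\nabla u|^\gamma\|_{L^q(B_1)}+\|D^2u\|_{L^q(B_1)}\le C(C_0,H,q).
\]
\item[(iii).] If $f$ is H\"older continuous on a flat torus, then $-\Delta u+H(\nabla u)+\lambda=f$ has a solution with $u\in C^2$ and $\min f\le\lambda\le\max f$.
\end{itemize}
\end{lemma}

Part (i) is the Bernstein estimate; see \cite[Theorem A.1]{LL89} and the proof of \cite[Lemma 2.2]{KTZ}. Part (ii) is \cite[Lemma 2.1]{KTZ}, which extends \cite[Theorem 1.1]{CKWZ}. For (iii), see \cite{LL07}.

\subsection{Fokker-Planck equations}

We write $L(-b)=g(b)^p/p$. Then $g$ is the gauge of a convex body, and $H(\xi)=h(-\xi)^\gamma/\gamma$, where $h$ is the support function of that body. Moreover,
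\[
\mathcal I(m,w)=\int\Psi(m,w),\qquad \Psi(m,w):=g(w)^p\,m^{1-p}.
\]
The function $\Psi$ is convex and $1$-homogeneous, hence subadditive, and it is nonincreasing in $m$. So $\mathcal I$ does not increase when a pair is mollified or averaged over a group of rotations preserving $H$. In particular, if $m$ is invariant under such a group, we may assume that $w$ is equivariant. H\"older's inequality gives, on any measurable set and for any $\alpha>0$,
\begin{equation}\label{holder}
\int g(w)^\sigma\le\Big(\int\Psi(m,w)\Big)^{\sigma/p}\Big(\int m^{1+\alpha}\Big)^{1-\sigma/p},\qquad \sigma:=\frac{p(1+\alpha)}{p+\alpha}.
\end{equation}

Let $G$ be the fundamental solution of $-\Delta$, let $\eta_r$ be a standard radial mollifier supported in $B_r$, and put $G_r=G-G*\eta_r$. By the mean value property, $G_r$ vanishes outside $B_r$. Also $|\nabla G_r(z)|\le C|z|^{1-n}$, and $\nabla G_r-\nabla G$ is bounded. For an integrable vector field $F$, we write $\nabla G_r*F=\sum_i\partial_iG_r*F_i$. Then
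\begin{equation}\label{trunc}
\phi=-\nabla G_r*F\quad\text{satisfies}\quad\Delta\phi=\nabla\cdot(F-F*\eta_r)\quad\text{and}\quad\int\phi=0 .
\end{equation}
If $\Delta m=\nabla\cdot w$, then $m=m*\eta_r-\nabla G_r*w$. With $\mathcal M$ the Hardy--Littlewood maximal operator, it follows for $m\ge0$ that
\begin{equation}\label{hedberg}
m(z)\le\frac C{r^n}\int_{B_r(z)}m+C\int_{B_r(z)}\frac{|w(z')|}{|z-z'|^{n-1}}\,dz'
\le\frac C{r^n}\int_{B_r(z)}m+Cr\,\mathcal M|w|(z).
\end{equation}

\begin{lemma}\label{lem:sup}
Let $p>d\ge2$. Let $m\ge0$ and $w$ be integrable on $\R^d$, with $\Delta m=\nabla\cdot w$. Then
\[
\|m\|_\infty\le C\Big(\int|w|^pm^{1-p}\Big)^{d/p}\Big(\int m\Big)^{1-d/p},
\]
where $C=C(d,p)$ stays bounded as $p\to\infty$.
\end{lemma}

\begin{proof}
After scaling and mollifying, both integrals are at most $1$ and $S=\|m\|_\infty$ is finite. Then $\|w\|_p\le S^{1-1/p}\le1+S$. The first inequality in \eqref{hedberg}, in dimension $d$, gives $S\le Cr^{-d}+Cr^{1-d/p}(1+S)$. Now take $r$ small.
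\end{proof}

All gauges used below satisfy, for some $0<\eps\le1\le K$ and a fixed $C_0$,
\begin{equation}\label{aniso}
|b_x|\le C_0\,\eps\,g(b),\qquad |b|\le C_0K\,g(b).
\end{equation}
We call a pair in $\mathcal A$ \emph{normalized} if $\int m\le\eps^{-k}$ and $\mathcal I(m,w)\le\eps^{-k}$. We set
\[
X:=\eps^k\int m^{1+\alpha},\qquad\rho(x):=\int_{\R^l}m\,dy,\qquad\overline W(x):=\int_{\R^l}g(w)\,dy .
\]
Every pair can be rescaled so that both inequalities in the normalization are equalities. In that case $Q=\eps^{-k\alpha}/X$.

\begin{lemma}\label{lem:layer}
Assume \eqref{aniso} and $p>k$. Every normalized pair satisfies
\begin{equation}\label{layer}
\rho\le C,\qquad\int_{\R^k}\overline W^p\le C^p\eps^{-k},\qquad\int m^{1+p/l}\le(CK)^p\eps^{-k}.
\end{equation}
The constant $C$ does not depend on $\eps$ or $K$, and it stays bounded as $p\to\infty$. In particular, $\Gamma_\alpha>0$ for $\alpha\le p/l$.
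\end{lemma}

\begin{proof}
By mollification and Fatou's lemma, we may assume that $m$ is bounded. The field $\omega=\int w_x\,dy$ satisfies $\Delta\rho=\nabla\cdot\omega$ in $\R^k$. Moreover,
\[
|\omega|\le C_0\eps\overline W,\qquad \overline W^p\le\rho^{p-1}\int\Psi(m,w)\,dy .
\]
Thus $\int|\omega|^p\rho^{1-p}\le(C_0\eps)^p\eps^{-k}$, and Lemma \ref{lem:sup} gives $\rho\le C$. The second bound follows.

Now \eqref{hedberg} gives $m\le Cr^{-l}+Cr\mathcal M|w|$ for all $r>0$. Hence $m\le C(\mathcal M|w|)^{l/(l+1)}$. We apply the maximal inequality and \eqref{holder} with $\alpha=p/l$, for which $\sigma=(l+p)/(l+1)$. This gives
\[
\int m^{1+p/l}\le(CK)^\sigma\int g(w)^\sigma\le(CK)^\sigma\,\eps^{-k\sigma/p}\Big(\int m^{1+p/l}\Big)^{1-\sigma/p},
\]
and the third bound follows. The last claim follows by interpolation.
\end{proof}

\section{Symmetry Breaking for Subquadratic Hamiltonians}\label{sec3}

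In this section we prove Theorem \ref{thm1}(i). The exponents $p$ and $\alpha$ are fixed as in that theorem, and constants do not depend on $K$ or $\eps$.

For $K\ge1$, consider the half-ball $\mathcal D_K=\{(0,v):v\in\R^l,\ |v|\le K,\ v_1\ge0\}$. Choose an axially symmetric convex body $\mathcal B_K$ with
\[
\overline B_1+\mathcal D_K\subset\mathcal B_K\subset2(\overline B_1+\mathcal D_K),
\]
whose support function is smooth outside the origin and has Hessian of rank $n-1$ there. Such a body is obtained by the smoothing in \cite[Section 3.4]{Sch}, which commutes with rotations, followed by the addition of a small ball.

For $0<\eps\le1$, let $g$ be the gauge of $\{(\eps b_x,b_y):b\in\mathcal B_K\}$, and let $H$ be the corresponding Hamiltonian. It has the regularity and convexity stated in Theorem \ref{thm1}. We only use the following properties of $g$:
\begin{gather}
|b_x|\le2\eps g(b),\qquad|b|\le4Kg(b),\qquad (b_y)_1\ge-2g(b),\label{g1}\\
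g(b)\le\eps^{-1}|b_x|+|b_y|,\qquad g(0,v)\le|v|/K\quad\text{if }v_1\ge0.\label{g2}
\end{gather}

\subsection{An upper bound for symmetric densities}

Fix $\nu\in(\frac12,1)$ and put $\kappa=l-1+\nu$. The next lemma improves the bound $Cr^{-l}$ for averages over balls, which follows from $\rho\le C$.

\begin{lemma}\label{lem:ridge}
Let $(m,w)$ be the mollification of a normalized pair with $m$ axially symmetric and $w$ equivariant. Put $\Theta=1+\mathcal M\overline W$, with the maximal function taken in $\R^k$. If $z_0=(x_0,y_0)$ and $|x_0|\ge4$, then
\[
\frac1{r^n}\int_{B_r(z_0)}m\le Cr^{-\kappa}\,\Theta(x_0)^{l-\kappa}\qquad\text{for all }r>0 .
\]
\end{lemma}

\begin{proof}
Let $R=|x_0|$ and $d=1/\Theta(x_0)\le1$. For $r\ge d$ the claim follows from $\rho\le C$. So let $r<d$.

For $\zeta=t+is=|\zeta|e^{i\theta}$ with $|\theta|\le\pi$, define
\[
U(\zeta)=\operatorname{Re}\zeta^\nu+c_\nu|\zeta|^\nu,\qquad c_\nu=\cos((1-\nu)\pi)\in(0,1).
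\]
Then
\[
\partial_tU=\nu|\zeta|^{\nu-1}\big(\cos((1-\nu)\theta)+c_\nu\cos\theta\big)\ge0 .
\]
The function $\operatorname{Re}\zeta^\nu$ is continuous, and it is harmonic off the negative real axis. Its $s$-derivative $\nu|\zeta|^{\nu-1}\sin((1-\nu)\theta)$ jumps upward across that axis. Hence $\Delta U\ge c_\nu\nu^2|\zeta|^{\nu-2}$ as measures.

Let $\Phi$ be smooth and nondecreasing, equal to the identity on $[-2,2]$ and locally constant outside $[-3,3]$. Let $0\le\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Put $\psi=\chi(s)\Phi(U)$. Then $\psi=U$ for $|\zeta|<1$, and $\nabla U$ is bounded for $|\zeta|\ge1$. Therefore
\[
\partial_t\psi\ge0,\qquad|\nabla\psi|\le C|s|^{\nu-1}\one_{\{|s|<2\}},\qquad
\Delta\psi\ge c|\zeta|^{\nu-2}\one_{\{|\zeta|<1\}}-C\one_{\{|s|<2\}}.
\]

Define $\varphi(z)=\psi(\zeta)$, where $t=(y_1-y_{0,1})/d$ and $s=(|x|-R)/d$. Since $d^2\Delta\varphi=\Delta\psi+(k-1)d|x|^{-1}\partial_s\psi$, we have
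\[
d^2\Delta\varphi\ge c|\zeta|^{\nu-2}\one_{\{|\zeta|<1\}}-C|s|^{\nu-1}\one_{\{|s|<2\}}.
\]
The function $\varphi$ depends only on $x$ and $y_1$, and it is nondecreasing in $y_1$. So \eqref{g1} gives $-w\cdot\nabla\varphi\le4g(w)|\nabla\varphi|$, with no factor $K$. Since $\varphi$ is bounded and the pair is mollified, $\int m\,\Delta\varphi=-\int w\cdot\nabla\varphi$. We obtain
\[
\int_{\{|\zeta|<1\}}m\,|\zeta|^{\nu-2}\,dz\le C\int_{\{|s|<2\}}(\rho+d\,\overline W)\,|s|^{\nu-1}\,dx .
\]
The function $\overline W$ is radial. Its integral over the shell $\{||x|-R|<\tau\}$ is therefore at most $CR^{k-1}\tau\,\mathcal M\overline W(x_0)$ for $\tau\le2$. Summing over dyadic shells, we find that the right-hand side is at most $CR^{k-1}d$.

Finally, the set $\{|\zeta|<r/d\}$ contains at least $c(R/r)^{k-1}$ disjoint rotated copies of $B_r(z_0)$. Hence
\[
\int_{B_r(z_0)}m\le C\Big(\frac rR\Big)^{k-1}\Big(\frac rd\Big)^{2-\nu}R^{k-1}d=Cr^{n-\kappa}d^{\kappa-l}.\qedhere
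\]
\end{proof}

\begin{proposition}\label{prop:upper}
For each $K\ge1$ there is $\eps_0(K)>0$ such that $\Gamma_\alpha^{\rm sym}\ge c\,\eps^{-k\alpha}K^{-\kappa\alpha}$ whenever $\eps\le\eps_0(K)$.
\end{proposition}

\begin{proof}
Put $\Lambda=K^\kappa$ and $W=g(w)$. It suffices to prove $X\le C\Lambda^\alpha$ for pairs as in Lemma \ref{lem:ridge}. By H\"older's inequality and \eqref{layer},
\[
\eps^k\int_{\{|x|<4\}}m^{1+\alpha}\le CK^{l\alpha}\eps^{k(1-l\alpha/p)}\le1\qquad\text{if }\eps\le\eps_0(K).
\]
At a point with $|x|\ge4$, let
\[
\tau=\max\big\{\Theta,\ (\mathcal MW/\Lambda)^{1/(l+1)}\big\}\ge1 .
\]
We use \eqref{hedberg} with $r=1/(K\tau)$, together with Lemma \ref{lem:ridge} and $|w|\le4KW$. This gives $m\le C\Lambda\tau^l$.

Where $\tau=\Theta$, we have $m^{1+\alpha}\le C\Lambda^\alpha m\,\Theta^p$, because $l\alpha<p$. By \eqref{layer} and the maximal inequality, $\int m\,\Theta^p\,dz=\int\rho\,\Theta^p\,dx\le C\eps^{-k}$.

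Elsewhere we use the exponent $\sigma$ of \eqref{holder}. It satisfies $l(1+\alpha)\le(l+1)\sigma$ and $1+\alpha-\sigma=\alpha\sigma/p$. Hence $m^{1+\alpha}\le C\Lambda^{\alpha\sigma/p}(\mathcal MW)^\sigma$ there.

Adding the three contributions and using \eqref{holder}, we get
\[
X\le1+C\Lambda^\alpha+C\Lambda^{\alpha\sigma/p}X^{1-\sigma/p}.
\]
Young's inequality gives $X\le C\Lambda^\alpha$.
\end{proof}

\subsection{A non-symmetric competitor}

\begin{proposition}\label{prop:lower}
Let $0<\beta<p(l\alpha-2)/(p-2)$. Then $\Gamma_\alpha\le C\eps^{-k\alpha}K^{-\beta}$ for all $K\ge1$ and $0<\eps\le1$.
\end{proposition}

\begin{proof}
We construct a pair with
\begin{equation}\label{goal}
\int m+\mathcal I(m,w)\le C\eps^{-k},\qquad\int m^{1+\alpha}\ge cK^\beta\eps^{-k}.
\end{equation}
Assume first that $k=2$, so that $G$ is a multiple of $|z|^{-l}$.

\emph{Step 1: one current.} Let $\eta'$ and $\eta''$ be mollifiers supported in the unit balls of $\R^2$ and $\R^l$. Let $e$ be the first basis vector of $\R^l$, and let $0<r\le\frac12$. Move the density $\eta''$ along the paths
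\[
t\mapsto(1-t)(y-3e)+try,\qquad t\in[0,1],\ |y|<1 .
\]
Their velocities have positive first component. Integrating the flux over $t$, we get a smooth field $Y$ on $\R^l$, supported in $B_4$, with
\[
Y_1\ge0,\qquad\nabla\cdot Y=\eta''(\cdot+3e)-\eta''_r .
\]
Define
\[
F=(0,\eta'_r(x)Y(y)),\qquad P^+=G*(\eta'_r\otimes\eta''_r),\qquad P^-=G*\big(\eta'_r\otimes\eta''(\cdot+3e)\big).
\]
Then $P^+-P^-=-\nabla G*F$. With constants independent of $r$,
\begin{equation}\label{Ppm}
P^+\ge c\,(r+|z|)^{-l},\qquad0\le P^-\le C|\log r|\,(1+|z|)^{-l}.
\end{equation}
For the second bound, note that the integral of $(|x|^2+|y|^2)^{-l/2}$ over a unit ball in $y$ is at most $C\log(2+1/|x|)$.

\emph{Step 2: a cascade.} Let $P_j^\pm(z)=r^{-jl}P^\pm(r^{-j}z)$ and $F_j(z)=r^{-j(l+1)}F(r^{-j}z)$. By \eqref{Ppm}, we can take $a=c/|\log r|\le1$ such that $aP_j^-\le\frac12P^+_{j-1}$ for all $j\ge1$. We now fix $r$ so small that
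\begin{equation}\label{choice}
a^{1+\alpha}r^{-(l\alpha-2)}\ge r^{-\beta(p-2)/p}.
\end{equation}
From now on, constants may depend on $r$. Let $J\ge0$ be the largest integer with $r^{-J(p-2)}\le K^p$, and put
\[
\mathbf F=\sum_{j=0}^Ja^jF_j,\qquad\mu=-\nabla G_1*\mathbf F,\qquad\omega=\mathbf F-\mathbf F*\eta_1 .
\]
By \eqref{trunc}, $\Delta\mu=\nabla\cdot\omega$ and $\int\mu=0$. Both $\mu$ and $\omega$ are supported in $B_6$. The choice of $a$ gives
\[
-\nabla G*\mathbf F=\sum_{j=0}^Ja^j(P_j^+-P_j^-)\ge\frac12\sum_{j=0}^Ja^jP_j^+-P_0^- .
\]
Since $\|\mathbf F\|_1\le C\sum_jr^j\le C$, both $(\nabla G-\nabla G_1)*\mathbf F$ and $\mathbf F*\eta_1$ are bounded independently of $J$. So there is a constant $C_*$, independent of $J$, with
\[
C_*+\mu\ge1+\frac12\sum_{j=0}^Ja^jP_j^+ .
\]
The fields $F_j$ and $\mathbf F*\eta_1$ have no $x$-component. By the subadditivity of $\Psi$, \eqref{g2} and scaling,
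\[
\int_{B_6}\Psi(C_*+\mu,\omega)\le\int_{B_6}\Psi(1,-\mathbf F*\eta_1)+\sum_{j=0}^Ja^j\int\Psi\big(\tfrac12P_j^+,F_j\big)
\le C+CK^{-p}\sum_{j=0}^Jr^{-j(p-2)}\le C .
\]
On the other hand, integrating over $B_{r^J}$ and using \eqref{choice}, we get
\[
\int_{B_6}(C_*+\mu)^{1+\alpha}\ge c\,a^{J(1+\alpha)}r^{-J(l\alpha-2)}\ge cK^\beta .
\]

\emph{Step 3: a lattice of peaks.} Let
\begin{equation}\label{m0}
m_0(z)=\exp\big(-(|(\eps x,y)|-7)_+\big).
\end{equation}
Then $\int m_0\le C\eps^{-2}$ and $g(\nabla m_0)\le2m_0$. Let $z_i=(x_i,0)$, where $x_i$ runs over the points of $12\mathbb Z^2$ with $|x_i|\le1/\eps$. The number of these points is comparable to $\eps^{-2}$. The balls $B_6(z_i)$ are disjoint, and $m_0=1$ on each of them. Hence
\[
m=C_*m_0+\sum_i\mu(\cdot-z_i),\qquad w=C_*\nabla m_0+\sum_i\omega(\cdot-z_i)
\]
satisfies \eqref{goal}.

If $k>2$, we take this pair in the variables $(x_1,x_2,y)$ and put $\varrho=\exp(-\eps|(x_3,\dots,x_k)|)$. By \eqref{g2}, the pair $(\varrho m,\varrho w+m\nabla\varrho)$ satisfies \eqref{goal}.
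\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}(i):} The first inequality in \eqref{range} is equivalent to
\[
\Big(l-\frac12\Big)\alpha<\frac{p(l\alpha-2)}{p-2}.
\]
We can therefore choose $\nu$ and $\beta$ with $\kappa\alpha<\beta$. Propositions \ref{prop:upper} and \ref{prop:lower} give $\Gamma_\alpha^{\rm sym}\ge cK^{\beta-\kappa\alpha}\Gamma_\alpha$ for $\eps\le\eps_0(K)$. Take $K$ large and then $\eps$ small. \hfill$\square$

\section{Symmetry Breaking for Ellipsoidal Hamiltonians}\label{sec4}

We now prove the first assertion of Theorem \ref{thm2}. Here
\[
g(b)=\big(\eps^{-2}|b_x|^2+|A^{-1}b_y|^2\big)^{1/2}
\]
is a norm, and \eqref{aniso} holds with $K=1$.

Suppose that the assertion fails. Then there is a sequence of parameters $(p,\alpha,\eps)$ as in the theorem, with $p\to\infty$, and a sequence of optimizers $(m,w)$ with $m$ axially symmetric and $w$ equivariant. We omit the index of the sequence and pass to subsequences freely. Constants do not depend on the index.

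We rescale so that $\int m=\mathcal I(m,w)=\eps^{-k}$. Since $p>n$, Lemma \ref{lem:sup} gives $w\in L^p$, so $m$ is continuous. Because $n\alpha/p\le n$, optimality has the following consequence. If $(\tilde m,\tilde w)\in\mathcal A$ has mass $\eps^{-k}$, and $\mathcal I(\tilde m,\tilde w)\le\eps^{-k}+D$ with $0\le D\le\eps^{-k}$, then
\begin{equation}\label{opt}
\int\tilde m^{1+\alpha}\le\eps^{-k}X(1+\eps^kD)^{n\alpha/p}\le\int m^{1+\alpha}+CXD .
\end{equation}

\subsection{Selection of a point far from the axis}

The function $m_0$ in \eqref{m0} satisfies $g(\nabla m_0)\le Cm_0$, $\int m_0\le C\eps^{-k}$ and $\int m_0^{1+\alpha}\ge c\eps^{-k}$. Comparison with $(m_0,\nabla m_0)$ gives $X\ge c^p$. By \eqref{layer} and $\eps\le p^{-p}$, for a large constant $C_1$ and all large $p$,
\[
\eps^k\int_{\{m>C_1\}}m^{1+\alpha}\le C^pC_1^{-\delta p}\le\frac X4,\qquad
\eps^k\int_{\{|x|<p,\ m\le C_1\}}m^{1+\alpha}\le C\,C_1^\alpha(\eps p)^k\le\frac X4 .
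\]
So the set $E=\{|x|\ge p,\ 0<m\le C_1\}$ satisfies $\int_Em^{1+\alpha}\ge\frac12X\eps^{-k}$. It follows that there is $z_0=(x_0,y_0)\in E$ with
\begin{equation}\label{point}
\int_{B_2(z_0)}\big(m^{1+\alpha}+Xm+X\Psi(m,w)\big)\le6|B_2|\,m(z_0)^{1+\alpha}.
\end{equation}
Indeed, the integral of the left-hand side over all $z_0\in\R^n$ equals $3|B_2|X\eps^{-k}$. By symmetry we may take $x_0=(R,0,\dots,0)$ with $R\ge p$.

Define
\[
\hat m=\frac{m(z_0+\cdot)}{m(z_0)},\qquad b=\frac wm(z_0+\cdot),\qquad\Lambda=\Big(\frac{m(z_0)^\alpha}X\Big)^{1/p}\le C .
\]
Then $\hat m(0)=1$, $\Delta\hat m=\nabla\cdot(\hat mb)$, and \eqref{point} gives
\begin{equation}\label{local}
\int_{B_2}\hat m^{1+\alpha}\le C,\qquad\int_{B_2}\hat m\,(1+g(b)^p)\le C\Lambda^p .
\end{equation}
The exponent $\sigma$ in \eqref{holder} tends to infinity, so $\hat mb$ is bounded in $L^{2n}(B_2)$. Since $\hat m=\hat m*\eta_1-\nabla G_1*(\hat mb)$, the functions $\hat m$ are equicontinuous in $B_1$. Fix $r_0\in(0,\frac13)$ such that $\frac12\le\hat m\le2$ in $B_{3r_0}$. By \eqref{local}, we may assume that
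\[
\Lambda\to\Lambda_*\in[1,\infty),\qquad\hat m\to m_*\ \text{ uniformly in }B_{3r_0},\qquad\limsup\|g(b)\|_{L^p(B_{3r_0})}\le\Lambda_* .
\]
Since $\eps\to0$, we may also assume that $b\rightharpoonup(0,b_*)$ weakly in $L^{2n}(B_{3r_0})$, where $|A^{-1}b_*|\le\Lambda_*$ a.e. Axial symmetry gives $(R+x_1)\partial_{x_2}b_y=x_2\,\partial_{x_1}b_y$ in distributions. Dividing by $R\to\infty$, we obtain
\begin{equation}\label{ridge}
\partial_{x_2}b_*=0 .
\end{equation}

\subsection{The optimality condition for the limiting drift}

Put $B=B_{r_0}$, $\mathcal G=G_{r_0}$ and $\eta=\eta_{r_0}$. By H\"older's inequality, for all $z$ and $z'$,
\begin{equation}\label{kernel}
\int_B\frac{g(b(\zeta))\,d\zeta}{|z-\zeta|^{n-1}}\le Cr_0^{1/2},\qquad
\int_B\frac{g(b(\zeta))\,d\zeta}{|z-\zeta|^{n-1}|\zeta-z'|^{n-1}}\le\frac{Cr_0^{1/2}}{|z-z'|^{n-1}}.
\end{equation}
The second bound follows from the first, because one of the two distances is at least $|z-z'|/2$. The same bounds hold for $(0,b_*)$. The constant $C$ does not grow when $r_0$ decreases, so we can fix $r_0$ small enough for the two Neumann series below to converge.

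The first series yields a vector field $\Xi$ with
\begin{equation}\label{Xi}
\Xi=\nabla\mathcal G+\nabla\mathcal G*(\one_B\,b_*\cdot\Xi_y),\qquad|\Xi(z)|\le C|z|^{1-n}.
\end{equation}
It is the gradient of a local Green's function of the adjoint equation.

\begin{lemma}\label{lem:pont}
We have $0\le\Lambda_*|A\Xi_y|-b_*\cdot\Xi_y\le C$ a.e. in $B$.
\end{lemma}

\begin{proof}
The lower bound follows from $|A^{-1}b_*|\le\Lambda_*$. The upper bound is clear outside $B_{r_0/2}$.

Fix $v\in\R^l$ with $|A^{-1}v|\le\Lambda_*$, and $0\le\theta\in C_c(B_{r_0/2})$ with $\tau:=\int\theta>0$. The constants $C$ below do not depend on $v$ or $\theta$. Let $f=\theta\hat m\,((0,v)-b)$. By \eqref{kernel}, the second Neumann series yields a function $\phi$ with
\[
\phi=-\nabla\mathcal G*F,\qquad F=f+\one_B\,\phi\,b,\qquad|\phi(z)|\le C\int\frac{g(f(z'))}{|z-z'|^{n-1}}\,dz' .
\]
Along the sequence, $\phi$ is bounded and $F$ is bounded in $L^{2n}$. So the functions $\phi$ are equicontinuous, and they are supported in $\overline B_{2r_0}$. We may assume that $\phi\to\phi_*$ uniformly. Then $\phi_*=-\nabla\mathcal G*F_*$, where
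\[
F_*=\big(0,\ \theta m_*(v-b_*)+\one_B\,\phi_*b_*\big).
\]
Multiply \eqref{Xi} by $F_*$ and integrate. Since $\nabla\mathcal G$ is odd, we get $\int F_*\cdot\Xi=\phi_*(0)+\int_B\phi_*\,b_*\cdot\Xi_y$. In other words,
\begin{equation}\label{dual}
\phi_*(0)=\int\theta\,m_*\,(v-b_*)\cdot\Xi_y .
\end{equation}

We now bound $\phi_*(0)$ by means of \eqref{opt}. Since $\|\theta\|_{p/(p-1)}\to\tau$, we have $\int g(f)\le C\tau$ for large $p$. By \eqref{kernel}, $\int g(F)\le C\tau$ as well. Hence
\begin{equation}\label{errors}
|\phi|\one_{B^c}+g(F*\eta)\le C\tau .
\end{equation}
Fix $t>0$ with $t\tau\le1$ and $t(|\phi|+2\theta)\le\frac14$ along the sequence. Put
\[
\tilde m=\hat m+t\phi,\qquad\tilde w=\hat mb+t(F-F*\eta).
\]
By \eqref{trunc}, $\Delta\tilde m=\nabla\cdot\tilde w$ and $\int\tilde m=\int\hat m$. The pair is changed only inside $B_{3r_0}$, where $\frac14\le\tilde m\le3$. We can write
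\[
\tilde w=(\tilde m-t\theta\hat m-t\phi\one_{B^c})\,b+t\theta\hat m\,(0,v)-t\,F*\eta ,
\]
and the coefficient of $b$ is nonnegative. By \eqref{errors} and $\Lambda_*\ge1$,
\[
g(\tilde w)\le(1+Ct\tau)\,\tilde m\max\{g(b),\Lambda_*\}\qquad\text{in }B_{3r_0}.
\]
Using \eqref{local} and $\Lambda\to\Lambda_*$, and enlarging $C$, we get for large $p$
\[
\int_{B_{3r_0}}\Psi(\tilde m,\tilde w)\le(1+Ct\tau)^p\Lambda^p .
\]

Multiply the pair by $m(z_0)$ and apply \eqref{opt} with $D=m(z_0)(1+Ct\tau)^p\Lambda^p$. This is allowed, because $D\le C^p\le\eps^{-k}$ for large $p$. Since $XD=(1+Ct\tau)^pm(z_0)^{1+\alpha}$, we obtain from \eqref{local} that
\[
\int_{B_{3r_0}}\tilde m^{1+\alpha}\le C(1+Ct\tau)^p .
\]
Take $(1+\alpha)$-th roots and pass to the limit. The functions $\tilde m$ are equicontinuous and $p/(1+\alpha)\le1/\delta$, so
\[
1+t\phi_*(0)\le(1+Ct\tau)^{1/\delta}.
\]
Letting $t\to0$ gives $\phi_*(0)\le C\int\theta$. By \eqref{dual} and $m_*\ge\frac12$, it follows that $(v-b_*)\cdot\Xi_y\le C$ a.e. in $B_{r_0/2}$. We conclude by taking the supremum over a countable dense set of vectors $v$.
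\end{proof}

\subsection{Expansion at the pole}

\noindent\textbf{Proof of the first assertion of Theorem \ref{thm2}:} Recall that $n\ge4$, and write $\nabla G=-c_nz|z|^{-n}$. By \eqref{Xi}, we have $\Xi=\nabla G+O(|z|^{2-n})$ in $B$. Lemma \ref{lem:pont} then gives
\[
b_*\cdot\Xi_y=c_n\Lambda_*|Ay|\,|z|^{-n}+O(|z|^{2-n})\qquad\text{in }B.
\]
Let
\[
u_1=G*\big(|Ay|\,|z|^{-n}\big).
\]
The integral converges for $z\neq0$, because $n\ge4$. The function $u_1$ is homogeneous of degree $3-n$, radial in $x$, and smooth on $\{y\ne0\}$. We insert the expansion of $b_*\cdot\Xi_y$ into \eqref{Xi}. Replacing $\mathcal G$ by $G$, and extending the main term from $B$ to $\R^n$, produces bounded errors near the origin. Since $|z|^{1-n}*|z|^{2-n}=C|z|^{3-n}$, we find
\begin{equation}\label{expansion}
\Xi=c_n\big(-z|z|^{-n}+\Lambda_*\nabla u_1\big)+O(|z|^{3-n})\qquad\text{as }z\to0 .
\end{equation}

Let $h_0(\xi)=|A\xi|$ on $\R^l$. If $|A^{-1}v|\le1$ and $\xi\ne0$, then
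\[
h_0(\xi)-v\cdot\xi\ge\tfrac12h_0(\xi)\,\big|A^{-1}(v-\nabla h_0(\xi))\big|^2 .
\]
Lemma \ref{lem:pont} therefore gives
\[
|b_*/\Lambda_*-\nabla h_0(\Xi_y)|\le C|\Xi_y|^{-1/2}.
\]
We evaluate this at $rz$, with $z$ in a compact subset of $\{y\ne0\}$ and $r\to0$. The right-hand side is $O(r^{(n-1)/2})=o(r)$. By \eqref{expansion}, $\Xi_y(rz)$ is a positive multiple of $-y+r\Lambda_*|z|^n\nabla_yu_1(z)+O(r^2)$. Since $\nabla h_0$ is $0$-homogeneous,
\[
\frac1r\Big(\frac{b_*(rz)}{\Lambda_*}-\nabla h_0(-y)\Big)\longrightarrow\Lambda_*|z|^nD^2h_0(-y)\nabla_yu_1(z)\qquad\text{in }L^\infty_{\rm loc}(\{y\ne0\}).
\]
By \eqref{ridge}, the limit does not depend on $x_2$. It is radial in $x$, so it does not depend on $x$ at all.

The symmetric matrix $D^2h_0(-y)$ has range $y^\perp$. Hence, for each rotation field $\Omega=y_i\partial_{y_j}-y_j\partial_{y_i}$, the function $P=|z|^n\,\Omega u_1$ depends only on $y$. It is homogeneous of degree $3$. Since $\Omega$ commutes with $\Delta$, we have on $\{y\neq0\}$
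\[
-\Omega|Ay|=|z|^n\Delta\big(P|z|^{-n}\big)=\Delta P-\frac{4nP}{|x|^2+|y|^2}.
\]
Only the last term depends on $x$. So $P=0$, and then $\Omega|Ay|=0$ for every $\Omega$. As $l\ge2$, this means that $|Ay|$ is radial. Thus $A$ is a multiple of the identity, a contradiction. \hfill$\square$

\section{Multiplicity of Solutions to Potential-Free MFG Systems}\label{sec5}

In this section $k=2$, and $H$, $p$ and $\alpha$ are fixed as in Theorem \ref{thm1} or Theorem \ref{thm2}. Put
\[
\mathcal E(m,w)=\int mL\Big(-\frac wm\Big)+\int m,\qquad q=1+\frac1\alpha>\frac np .
\]
For $j\in\{1,2,4,8,\dots\}$, let $\mathbb Z_j\subset SO(2)$ be the cyclic group of order $j$, and let $\mathbb Z_\infty=SO(2)$. Define
\[
c_j=\inf\Big\{\big(\mathcal E(m,w)/\|m\|_{1+\alpha}\big)^q:\ (m,w)\in\mathcal A,\ m\text{ is }\mathbb Z_j\text{-invariant}\Big\}.
\]
Minimizing over dilations, as in \cite[Lemma 4.1]{KTZ}, shows that $c_j^\alpha$ equals a constant $C(n,p,\alpha)$ times the infimum of $Q$ over the same class. Hence
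\begin{equation}\label{levels}
0<c_1\le c_2\le c_4\le\dots\le c_\infty<\infty,\qquad(c_\infty/c_1)^\alpha=\Gamma_\alpha^{\rm sym}/\Gamma_\alpha,\qquad c_{2j}\le2c_j .
\end{equation}
For the last inequality, add to a $\mathbb Z_j$-invariant pair its rotation by $\pi/j$. This at most doubles $\mathcal E$, and it at least doubles $\int m^{1+\alpha}$.

\subsection{Solutions in a symmetry class}

Suppose that $u\in C^2(\R^n)$ has bounded gradient and solves
\begin{equation}\label{lin}
-\Delta u+H(\nabla u)+V+\lambda=1,
\end{equation}
with $V$ bounded. Since $u$ grows at most linearly, a cut-off argument gives $\int m\,\Delta u=-\int w\cdot\nabla u$ for every $(m,w)\in\mathcal A$. Therefore
\begin{equation}\label{fenchel}
\int\Big(mL\Big(-\frac wm\Big)+w\cdot\nabla u+mH(\nabla u)\Big)=\mathcal E(m,w)-\int(V+\lambda)m .
\end{equation}
The integrand on the left is nonnegative. It vanishes exactly where $w=-m\nabla H(\nabla u)$.

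We also use the local regularity theory for $\Delta m=\nabla\cdot(mb)$; see \cite{BKRS}. If $b\in L^s_{\rm loc}$ with $s>n$, then nonnegative solutions are locally H\"older continuous and satisfy Harnack's inequality. The constants depend only on local norms of $b$ in $L^s$ and of $m$ in $L^1$.

\begin{lemma}\label{lem:dual}
Let $V\ge0$ be H\"older continuous and vanish at infinity. Assume that $\int Vm\le\mathcal E(m,w)$ for all $(m,w)\in\mathcal A$. Then \eqref{lin} has a solution with $u\in C^2(\R^n)$, $\nabla u$ bounded and $\lambda\ge0$.
\end{lemma}

\begin{proof}
Let $V_R$ be the product of $V$ with a standard cut-off function supported in $B_R$, viewed on the torus $\R^n/(4R\mathbb Z)^n$. By Lemma \ref{lem:HJ}(iii), equation \eqref{lin} with $V_R$ has a periodic solution $(u_R,\lambda_R)$. Let $m_R$ be the invariant probability density on the torus for the drift $-\nabla H(\nabla u_R)$. The periodic version of \eqref{fenchel} gives $\lambda_R\ge1-\int V_Rm_R$.

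The constants $\lambda_R$ are bounded, and so are the gradients $\nabla u_R$, by Lemma \ref{lem:HJ}(i). Along a sequence $R\to\infty$ we thus have $\lambda_R\to\lambda$, $u_R-u_R(0)\to u$ in $C^2_{\rm loc}$, and $m_R\to m$ locally uniformly. The limit $(u,\lambda)$ solves \eqref{lin}.

If $m\equiv0$, then $\int V_Rm_R\to0$, so $\lambda\ge1$. Otherwise $(m,w)\in\mathcal A$ with $w=-m\nabla H(\nabla u)$, and \eqref{fenchel} gives $\lambda\int m=\mathcal E(m,w)-\int Vm\ge0$.
\end{proof}

\begin{proposition}\label{prop:classes}
We have $c_{2^i}\to c_\infty$ as $i\to\infty$. For each $j\in\{1,2,4,\dots\}\cup\{\infty\}$, there is a classical solution of \eqref{MFG} with $\mathbb Z_j$-invariant density, $\lambda=-1$, and mass
\[
M_j=\Big(1-\frac{n\alpha}{p(1+\alpha)}\Big)c_j .
\]
\end{proposition}

\begin{proof}
Let $j_i=j$ for all $i$ if $j$ is finite, and $j_i=2^i$ if $j=\infty$. Put $\bar c=\lim c_{j_i}\le c_j$. Choose mollified pairs $(m_i,w_i)\in\mathcal A$, with $m_i$ invariant under $\mathbb Z_{j_i}$, such that
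\[
\int m_i^{1+\alpha}=c_{j_i},\qquad\mathcal E(m_i,w_i)\le c_{j_i}+o(1).
\]

\emph{Step 1: value functions.} Let $(m,w)\in\mathcal A$, and let $\bar m$ be the average of $m$ over $\mathbb Z_{j_i}$. Then
\[
\int m_i^\alpha m=\int m_i^\alpha\bar m\le c_{j_i}^{1/q}\|\bar m\|_{1+\alpha}\le\mathcal E(m,w).
\]
So Lemma \ref{lem:dual} applies to $V=m_i^\alpha$ and gives $(u_i,\lambda_i)$ with $\lambda_i\ge0$. By \eqref{fenchel},
\begin{equation}\label{defect}
\int\Big(m_iL\Big(-\frac{w_i}{m_i}\Big)+w_i\cdot\nabla u_i+m_iH(\nabla u_i)\Big)+\lambda_i\int m_i\longrightarrow0 .
\end{equation}
Since $\Gamma_\alpha>0$, the masses $\int m_i$ are bounded away from zero. Hence $\lambda_i\to0$.

The functions $|\nabla u_i|^\gamma$ and $D^2u_i$ are bounded in $L^q(B_1(z))$, uniformly in $i$ and $z$. For $p\le n$ this is Lemma \ref{lem:HJ}(ii). For $p>n$ it follows from Lemma \ref{lem:sup}, Lemma \ref{lem:HJ}(i) and the Calder\'on--Zygmund estimates.

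\emph{Step 2: a limit.} By \eqref{holder}, $w_i$ is bounded in $L^\sigma$. So $m_i$ is bounded in $W^{1,\sigma}(\R^n)$. The exponents satisfy
\[
\frac1\sigma-\frac1{1+\alpha}=\frac1q-\frac1{\gamma q}=\frac1{pq}<\frac1n,\qquad\frac1\sigma+\frac1{\gamma q}=1 .
\]
By Lions' lemma \cite{Lions}, there are points $z_i=(x_i,y_i)$ with $\int_{B_1(z_i)}m_i^{1+\alpha}\ge c>0$. Along a subsequence, either $|x_i|\to\infty$ or $x_i$ is bounded. In the second case we replace $x_i$ by $0$. We translate all functions by $z_i$ and normalize $u_i(0)=0$. By the compact Sobolev embeddings, along a subsequence,
\[
m_i\to m\not\equiv0\ \text{ in }L^{1+\alpha}_{\rm loc},\qquad w_i\rightharpoonup w\ \text{ in }L^\sigma,\qquad\nabla u_i\to\nabla u\ \text{ in }L^{\gamma q}_{\rm loc}.
\]
Then $(m,w)\in\mathcal A$, and $u\in W^{2,q}_{\rm loc}$ solves $-\Delta u+H(\nabla u)+m^\alpha=1$. Lower semicontinuity on balls in \eqref{defect} gives $w=-m\nabla H(\nabla u)$.

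The drift is bounded in $L^{pq}(B_1(z))$, uniformly in $z$, and $pq>n$. So $m$ is bounded, H\"older continuous and positive. Since $q>n/p$, the usual bootstrap gives $u\in C^2$. Lemma \ref{lem:HJ}(i) then shows that $\nabla u$ is bounded. Thus $w\in L^1\cap L^\infty$, and $m\in W^{1,s}(\R^n)$ for all $s\in(1,\infty)$. By \eqref{fenchel},
\begin{equation}\label{nehari}
\mathcal E(m,w)=\int m^{1+\alpha}=\big(\mathcal E(m,w)/\|m\|_{1+\alpha}\big)^q\ge c_1 .
\end{equation}

\emph{Step 3: the level.} If $j=1$ or $x_i=0$, then $m$ is $\mathbb Z_j$-invariant. By \eqref{nehari} and Fatou's lemma,
\[
c_j\le\int m^{1+\alpha}\le\bar c\le c_j .
\]
So $\bar c=c_j$, and $(m,w)$ attains $c_j$. In particular, $c_1$ is attained by a positive density.

It remains to exclude $|x_i|\to\infty$ when $j\ge2$. In that case the rotated copies of the limit profile move apart. By \eqref{nehari} and Fatou's lemma, $\bar c\ge jc_1$. This is impossible for $j=\infty$. For finite $j$, add the $j$ rotated copies of the positive optimizer for $c_1$. The copies overlap, so the argument for \eqref{levels} gives the strict inequality $c_j<jc_1$. This is again a contradiction.

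Finally, $(m,w)$ is optimal among its dilations. This gives $\mathcal I(m,w)=\frac{n\alpha}{1+\alpha}\mathcal E(m,w)$, and hence $\int m=M_j$.
\end{proof}

\subsection{Proofs of the multiplicity statements}

\noindent\textbf{Proof of Theorem \ref{thm1}(ii) and of the second assertion of Theorem \ref{thm2}:} Let $(u,m)$ be the solution in Proposition \ref{prop:classes}. For $t>0$, the triple
\[
\big(t^{p-2}u(t\,\cdot),\ t^{p/\alpha}m(t\,\cdot),\ -t^p\big)
\]
solves \eqref{MFG} with mass $t^{p/\alpha-n}M_j$. If $\alpha\ne\alpha_*$, exactly one $t$ gives the mass $M$. Different values of $c_j$ give different values of $t$, and so different ergodic constants.

In Theorem \ref{thm1}, part (i) and \eqref{levels} give $c_\infty\ge2^Nc_1$. The sequence $c_{2^i}$ increases to $c_\infty$ and at most doubles at each step. It therefore takes at least $N+1$ values.

In Theorem \ref{thm2}, the level $c_\infty$ is attained by an axially symmetric density, and no such density is an optimizer of \eqref{GN}. Hence $c_\infty>c_1$. \hfill$\square$

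\medskip
\noindent\textbf{Proof of Corollary \ref{cor}:} Let $m$ be the density of the mountain-pass solution in \cite[Theorem 1.1]{KTZ}. By \cite[Theorem 1.2]{KTZ}, it comes from an optimizer. So no translate of $m$ is axially symmetric.

Consider the maps $z\mapsto(\mathcal Rx,y)+z'$, with $\mathcal R\in SO(k)$ and $z'\in\R^n$, that preserve $m$. Since $m$ is integrable, they form a compact group. This group has a fixed point, which we take as the origin. The rotations $\mathcal R$ that occur therefore form a proper closed subgroup of $SO(k)$. As $SO(k)$ is connected, this subgroup has a continuum of cosets. Rotating the solution by representatives of the cosets gives solutions with the same mass and energy, no two of which are translates of each other. \hfill$\square$

\section{Conclusions}

Conditions (H1)--(H2) give the existence of mountain-pass solutions to \eqref{MFG}, but they give neither uniqueness nor symmetry, even for a pure power coupling. For every $n\ge3$ and $1<\gamma<2$, there are mass-supercritical exponents for which the number of equilibria of a given mass, counted up to symmetries, has no bound independent of $H$. For $n\ge4$ and $\gamma$ near $1$, a constant anisotropy of the noise is enough to break the symmetry of the optimizers. A uniqueness theorem for \eqref{MFG} must therefore restrict either the Hamiltonian or the exponents.

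Our arguments need a strong anisotropy. They do not decide the case of the isotropic Hamiltonian $|\xi|^\gamma/\gamma$ with isotropic noise, and they do not cover $n=2$ or $\gamma\ge2$. We do not claim that the range \eqref{range} is optimal.

\end{document}
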